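\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,parskip,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mainthm}{Main theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\title{Double ramification loci are rarely affine}
\author{Claude}
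\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A double ramification locus parametrizes pointed smooth curves that carry a rational function with zeros and poles of prescribed orders. These loci are quasi-affine, which is the basis of Diaz's bound for complete subvarieties of $M_g$. We determine which of them are affine when the functions have degree at least five and the genus is at least three: this happens exactly in dimension at most six. In higher dimension the ring of regular functions is not even finitely generated. We also show that the cohomological dimension grows linearly with the genus. In particular, Diaz's stratification of $M_g$ is not an affine stratification for any $g\geq5$.

The proof reduces these questions to local models, which describe collisions of branch points. The first non-affine model is the space of genus two curves with a function whose only pole has order five.
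\end{abstract}

\maketitle

\section{Introduction}

Let $g\geq2$, and let $\mu=(\mu_1,\dots,\mu_n)$ be a tuple of non-zero integers with sum zero. The \emph{double ramification locus} of type $\mu$ is the closed subvariety
\[
\DR_g(\mu):=\Big\{(X,x_1,\dots,x_n)\,:\,\sum_i\mu_ix_i=\operatorname{div}(f)\text{ for some }f\in\CC(X)^*\Big\}\subseteq M_{g,n}
\]
of the coarse moduli space of smooth pointed complex curves. It is normal, possibly disconnected, and of pure dimension $2g-3+n$. The sum $d$ of the positive entries of $\mu$ is the degree of $f$, and we call it the \emph{degree} of $\mu$.

Looijenga asked whether $M_g$ has a stratification with $g-1$ affine layers, see \cite{AM,RV}. For $g\leq5$ one was constructed in \cite{FL}. There are two classical stratifications with the right number of layers. The first is Arbarello's Weierstrass flag \cite{Arb}, and Arbarello and Mondello \cite{AM} showed that its layers are almost never affine. The second is due to Diaz \cite{Diaz} and is built from double ramification loci. It has the advantage that $\DR_g(\mu)$ is quasi-affine, because the critical values of $f$ determine $f$ up to finitely many choices. This underlies both Diaz's bound on complete subvarieties of $M_g$ and Looijenga's vanishing theorem for the tautological ring \cite{Loo}. Mondello \cite[\S1.3]{Mon} points out that the obstacle to going further with this stratification is that the cohomological dimension of its layers is unknown. For the parallel questions about strata of abelian differentials we refer to \cite{Mon,CY}.

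In this paper we decide when $\DR_g(\mu)$ is affine, except in very small degree, and we find the order of growth of its cohomological dimension. We first introduce the two notions that we need.

\subsection*{Cohomological dimension}
For a Noetherian scheme $Z$ we write $\cO(Z)$ for the ring of regular functions. We write $\cd Z$ for the largest $i$ such that $H^i(Z,\mathcal F)\neq0$ for some quasi-coherent sheaf $\mathcal F$. By Serre's criterion, $Z$ is affine if and only if $\cd Z=0$.

\subsection*{Local models}
When several branch points of $f$ collide, the part of $X$ that lies over a small disc around them can have positive genus. The following spaces describe such parts.

\begin{definition}\label{def:model}
Let $h\geq0$, and let $\nu=(\nu_1,\dots,\nu_\ell)$ be a tuple of positive integers with sum $|\nu|\geq2$. The \emph{local model} $H_{h,\nu}$ is the moduli space of the following data.
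\begin{enumerate}
\item A smooth connected projective curve $C$ of genus $h$, with distinct points $p_1,\dots,p_\ell$ and non-zero tangent vectors $v_i\in T_{p_i}C$.
\item A rational function $\varphi$ on $C$ with polar divisor $\sum\nu_ip_i$, such that $\varphi=z^{-\nu_i}(1+O(z))$ in any local coordinate $z$ at $p_i$ with $dz(v_i)=1$.
\end{enumerate}
Counted with multiplicity, $\varphi$ has $b(h,\nu):=2h-2+|\nu|+\ell$ branch points in $\CC$.
\end{definition}

We will see that $H_{h,\nu}$ is affine if $b(h,\nu)\leq7$, whereas $H_{2,(5)}$, with eight branch points, is not. This explains the threshold in our result.

\begin{mainthm}
Let $g\geq2$ and let $\mu$ have degree $d\geq5$. If $g=2$, assume moreover that $d\geq5\gcd(\mu)$. Then the following are equivalent:
\begin{enumerate}
\item $\DR_g(\mu)$ is affine.
\item The $\CC$-algebra $\cO(\DR_g(\mu))$ is finitely generated.
\item $\dim\DR_g(\mu)\leq6$, that is, $2g+n\leq9$.
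\end{enumerate}
Furthermore, $\cd\DR_g(\mu)\geq\lfloor g/4\rfloor$.
\end{mainthm}

Cohomological dimension is bounded by dimension. For fixed $\mu$ of degree at least five, $\cd\DR_g(\mu)$ therefore grows exactly linearly in $g$. In Proposition~\ref{prop:diaz} we deduce that, for $g\geq5$, the closed layer of Diaz's stratification has cohomological dimension at least $\lfloor g/4\rfloor$. We also obtain moduli spaces that are quasi-affine and whose ring of functions is not finitely generated. The first varieties with this behavior are due to Rees \cite{Rees}.

\begin{remark}[Small degrees]
The implication $(3)\Rightarrow(1)$ holds in every degree. The locus is also affine if $d=2$, and if $g=2$ and $d\leq3\gcd(\mu)$, see Section~\ref{sec:ex}. We do not decide the remaining cases of dimension at least seven. These are $d\in\{3,4\}$ with $g\geq3$, and $d=4\gcd(\mu)$ with $g=2$. We also do not claim that the constant $1/4$ is optimal.
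\end{remark}

\subsection*{Outline of the proof}
We replace $\DR_g(\mu)$ by the Hurwitz space $H$ of the functions $f$ themselves. The branch morphism realizes $H$ as an open subset of an affine variety $Y$, so all our questions become local on $Y$. In Section~\ref{sec:hur} we show that near each point of $Y$ the space $H$ is, up to a finite map, a product of local models. The space $Y$ is of the same kind as the completed Hurwitz spaces of \cite{ELSV}, and the cutting and gluing of covers that we use is a standard technique.

Section~\ref{sec:models} treats the local models. On a fixed curve of genus two, the functions with a single moving pole of order $e$ form an affine bundle over the curve. An argument of Keel \cite{Keel} shows that this bundle has no section. It is a torsor under a vector bundle that has negative degree for $e=4$ and is semistable of degree zero for $e=5$. In the first case the total space is affine. In the second case it resembles Serre's non-affine bundle over an elliptic curve \cite[Ch.~VI, Ex.~3.2]{HarAmple}.

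In Section~\ref{sec:proof} we produce points of $Y$ at which many copies of $H_{2,(5)}$ appear, and this completes the proof.

\section{Hurwitz spaces and their completions}\label{sec:hur}

\subsection*{Two reduction principles}
We begin with two standard facts.

\begin{lemma}\label{lem:finite}
Let $B$ be a Noetherian $\CC$-algebra. Let $\pi:Z'\to Z$ be a finite surjective morphism of normal Noetherian $B$-schemes, such that every component of $Z'$ dominates a component of $Z$. Then $\cd Z'=\cd Z$. If $\cO(Z)$ is a finitely generated $B$-algebra, then so is $\cO(Z')$.
\end{lemma}

\begin{proof}
We may assume that both schemes are integral. Since $\pi$ is affine, $\cd Z'\leq\cd Z$. The trace splits $\cO_Z\to\pi_*\cO_{Z'}$. Hence every quasi-coherent $\mathcal F$ on $Z$ is a direct summand of $\pi_*\pi^*\mathcal F$, which gives the other inequality. The ring $\cO(Z')$ is the integral closure of the normal domain $\cO(Z)$ in the function field of $Z'$. Each of its elements satisfies an equation of degree $\deg\pi$ over $\cO(Z)$, so its fraction field is a finite separable extension of that of $\cO(Z)$. Thus $\cO(Z')$ is a finite $\cO(Z)$-module if $\cO(Z)$ is Noetherian.
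\end{proof}

Let $U$ be a dense open subset of a normal affine variety $Y$. For a closed point $y\in Y$ we set
\[
U_y:=U\times_Y\Spec\widehat\cO_{Y,y}.
\]
This is a normal scheme. We call $(Y,U)$ a \emph{cone} if $\cO(Y)$ is non-negatively graded with $\CC$ in degree zero, and $U$ is invariant under the corresponding action of $\Gm$. The fixed point $o\in Y$ is its \emph{vertex}.

\begin{lemma}\label{lem:local}
We have $\cd U=\max_y\cd U_y$. If $\cO(U)$ is finitely generated over $\CC$, then $\cO(U_y)$ is finitely generated over $\widehat\cO_{Y,y}$ for all $y$.

If $(Y,U)$ is a cone with vertex $o$, then $\cd U=\cd U_o$. In this case finite generation of $\cO(U_o)$ over $\widehat\cO_{Y,o}$ implies finite generation of $\cO(U)$ over $\CC$.
\end{lemma}

\begin{proof}
On a quasi-affine Noetherian scheme every quasi-coherent sheaf is a quotient of a free one. The top cohomology functor is right exact and commutes with direct sums. So the cohomological dimension is the largest $i$ with $H^i(\cO)\neq0$. By flat base change,
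\[
H^i(U_y,\cO)=H^i(U,\cO)\otimes_{\cO(Y)}\widehat\cO_{Y,y}.
\]
This proves the first two claims.

Now let $(Y,U)$ be a cone. If $N$ is a non-zero graded $\cO(Y)$-module, then $N\otimes\widehat\cO_{Y,o}\neq0$, because the annihilator of a non-zero homogeneous element lies in the ideal of $o$. Taking $N=H^i(U,\cO)$ gives $\cd U=\cd U_o$. If $\cO(U_o)$ is finitely generated, we can choose the generators among the homogeneous elements of $\cO(U)$. Let $R'$ be the $\cO(Y)$-algebra that they generate. Taking $N=\cO(U)/R'$ shows that $R'=\cO(U)$.
\end{proof}

\subsection*{Hurwitz spaces}
Let $H_g(\mu)$ be the coarse moduli space of tuples $(X,x_1,\dots,x_n,f)$ with $\operatorname{div}(f)=\sum\mu_ix_i$. In this section $H$ denotes one of the following two kinds of spaces:
\begin{itemize}
\item $H=H_g(\mu)$, and then we set $Q=\CC^*$ and $b=2g-2+n$;
\item $H=H_{h,\nu}$, and then we set $Q=\CC$ and $b=b(h,\nu)$.
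\end{itemize}
We use the following standard properties. The corresponding moduli stack is smooth of dimension $b$. A universal deformation of a cover is obtained by replacing its local form $z^e$, at each ramification point over $Q$, by
\begin{equation}\label{eq:versal}
z^e+a_{e-2}z^{e-2}+\dots+a_0 .
\end{equation}
In particular $H$ is a normal variety, in which the covers with $b$ distinct branch points in $Q$ are dense. We call these covers \emph{simple}. By the Riemann existence theorem, the branch morphism $\br:H\to\Sym^bQ$ has finite fibers and is a finite covering over the locus of reduced divisors.

The \emph{completion} $Y$ of $H$ is the normalization of $\Sym^bQ$ in $H$. It is a normal affine variety with a finite morphism $\br:Y\to\Sym^bQ$. By Zariski's main theorem it contains $H$ as a dense open subset.

\begin{lemma}\label{lem:DRH}
We have $\cd\DR_g(\mu)=\cd H_g(\mu)$. If $\cO(\DR_g(\mu))$ is finitely generated, then so is $\cO(H_g(\mu))$.
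\end{lemma}

\begin{proof}
The product of the $b$ branch points in $\CC^*$ is a unit on $H_g(\mu)$. It has weight $b$ for the rescaling of $f$. Let $H^1$ be the locus where it equals $1$, and let $G$ be the group of $b$-th roots of unity. Then $H^1\times\Gm\to H_g(\mu)$ is an \'etale Galois cover with group $G$, so $H^1$ is normal. Moreover $\DR_g(\mu)=H^1/G$. Both claims follow from Lemma~\ref{lem:finite} and the finite generation of invariants of finite groups.
\end{proof}

Every irreducible component of a local model is a cone in its completion. Indeed, with $N=\prod\nu_i$, the group $\Gm$ acts by $(\varphi,v_i)\mapsto(s^N\varphi,s^{N/\nu_i}v_i)$. The coordinate ring of the completed component is then a graded domain that is finite over the positively graded ring $\cO(\Sym^b\CC)$. The vertex is the only point over the divisor $b\cdot0$.

The model $H_{0,(e)}$ is the affine space of polynomials \eqref{eq:versal}. Its branch morphism is quasi-homogeneous, and only $z^e$ has all its critical values at $0$. So this morphism is finite, and $H_{0,(e)}$ is equal to its completion.

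\subsection*{The pieces of a point}
Let $D=\sum_jb_jt_j\in\Sym^bQ$, where the $t_j$ are distinct. Choose open discs $B_j$ centered at $t_j$ with disjoint closures in $Q$, and let $W=\prod_j\Sym^{b_j}B_j$. If the discs are small, each connected component of $\br^{-1}(W)\subseteq Y$ contains exactly one point over $D$. We write $W_y$ for the component that contains $y$. Since $Y$ is normal, the simple covers in $W_y$ form a connected set. So they all have the same topological type over the discs.

\begin{definition}
Let $f$ be a simple cover in $W_y$. The \emph{pieces} of $y$ are the connected components of the sets $f^{-1}(B_j)$ that contain a ramification point. A piece has \emph{type} $(h,\nu)$ if it has genus $h$ and its boundary circles cover $\partial B_j$ with degrees $\nu_1,\dots,\nu_\ell$.
\end{definition}

By the Riemann--Hurwitz formula, a piece of type $(h,\nu)$ contains $b(h,\nu)$ ramification points. Hence the types $(h_\alpha,\nu_\alpha)$ of the pieces of $y$ satisfy
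\begin{equation}\label{eq:sum}
\sum_\alpha b(h_\alpha,\nu_\alpha)=b.
\end{equation}

\begin{proposition}\label{prop:product}
Let $y\in Y$ have pieces of types $(h_\alpha,\nu_\alpha)$. There are irreducible components $H_\alpha\subseteq H_{h_\alpha,\nu_\alpha}$ such that $H':=\prod_\alpha H_\alpha$ has the following properties.
\begin{enumerate}
\item $\cd H_y=\cd H'$.
\item If $\cO(H)$ is finitely generated, then so is $\cO(H')$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a simple cover $(X,f)$ in $W_y$. Suppose that the piece $\alpha$ lies over the disc $B_j$, and put $t_\alpha=t_j$ and $B_\alpha=B_j-t_j$. We identify the cover $f-t_\alpha$ near each boundary circle of the piece with the standard cover $z\mapsto z^{-\nu_{\alpha,i}}$ near $\partial B_\alpha$. Capping off these circles with discs gives a point of $H_{h_\alpha,\nu_\alpha}$. Let $H_\alpha$ be the component containing it, and let $Y_\alpha$ be its completion. Then $(Y',H')$, where $Y'=\prod Y_\alpha$, is a cone. We denote its vertex by $o$.

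Let $Z\subseteq Y'$ be the open set on which the branch divisor of the $\alpha$-th factor lies in $B_\alpha$, for every $\alpha$. It is a normal complex space. It is connected, since the $\Gm$-action contracts it to $o$. Translating the branch divisors by $t_\alpha$ and adding them gives a finite map $Z\to W$, whose fiber over $D$ is $\{o\}$.

Let $(\varphi_\alpha)\in Z\cap H'$. Over the complement of $B_\alpha$, the tangent vectors identify $\varphi_\alpha$ with a union of standard covers. We can therefore remove the pieces from $X$ and glue in the surfaces $\varphi_\alpha^{-1}(B_\alpha)$ with the functions $\varphi_\alpha+t_\alpha$. This defines a map
\[
\gamma:Z\cap H'\longrightarrow H
\]
over $W$, whose image contains $(X,f)$. It is holomorphic, as one sees in the coordinates \eqref{eq:versal}. Regular functions on $Y$ are integral over $\cO(\Sym^bQ)$, so their pullbacks under $\gamma$ are locally bounded on $Z$. By normality $\gamma$ extends to a holomorphic map $\bar\gamma:Z\to W_y$. This map is finite because $Z\to W$ is. Both spaces are normal of dimension $b$, so we obtain a finite injective homomorphism
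\begin{equation}\label{eq:germ}
\widehat\cO_{Y,y}\longrightarrow\widehat\cO_{Y',o}.
\end{equation}

{\em Claim:} For both kinds of Hurwitz spaces, a point $y$ of the completion lies in $H$ if and only if all its pieces are discs.

{\em Proof of the claim.} If $y\in H$, its pieces are discs by \eqref{eq:versal}. Conversely, if all pieces are discs, then every $H_\alpha$ is of the form $H_{0,(e)}$. Hence $H'=Y'$ and $y=\gamma(o)\in H$. This proves the claim.

Let $z=(z_\alpha)\in Z$. Approximate the $z_\alpha$ by simple covers whose translated branch divisors are disjoint. This shows that the pieces of $\bar\gamma(z)$ are the pieces of all the $z_\alpha$ taken together. By the claim, $\bar\gamma^{-1}(H)=Z\cap H'$. Therefore \eqref{eq:germ} induces a finite surjective morphism $H'_o\to H_y$ of normal integral schemes. Both statements now follow from Lemmas~\ref{lem:finite} and~\ref{lem:local}.
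\end{proof}

\section{The local models}\label{sec:models}

\subsection*{Functions with one pole in genus two}
Let $C$ be a curve of genus two with canonical bundle $K$, and let $\Delta\subseteq C\times C$ be the diagonal. For $e\geq3$ we define
\[
E_e:=\big(\pr_{1*}\cO(e\Delta)/\cO_C\big)\otimes K^e .
\]
This is a vector bundle of rank $e-2$, with fiber $(H^0(C,\cO(ep))/\CC)\otimes K_p^e$ at $p$. There is an exact sequence
\[
0\to\pr_{1*}\cO(e\Delta)/\cO_C\to\pr_{1*}\big(\cO(e\Delta)/\cO\big)\to H^1(C,\cO)\otimes\cO_C\to0,
\]
whose middle term has a filtration with quotients $K^{-1},\dots,K^{-e}$. Hence
\begin{equation}\label{eq:deg}
\deg E_e=-e(e+1)+2e(e-2)=e(e-5).
\end{equation}
For $e\geq4$ we have $H^1(C,\cO((e-1)p))=0$ for all $p$. Taking the leading coefficient at the pole then gives an exact sequence
\begin{equation}\label{eq:ext}
0\to E_{e-1}\otimes K\to E_e\to\cO_C\to0 .
\end{equation}
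Let $A_e\subseteq E_e$ be the preimage of the section $1$. It is a torsor under $E_{e-1}\otimes K$. Let $T^\times\to C$ be the bundle of non-zero tangent vectors. The fiber over $C$ of the morphism from $H_{2,(e)}$ to the moduli stack $\cM_2$ is
\begin{equation}\label{eq:fiber}
(A_e\times_CT^\times)\times\mathbb A^1 .
\end{equation}
Indeed, a triple $(p,v,\varphi)$ is determined by the class of $\varphi\otimes v^{-e}$ in $A_e$, the vector $v$, and the sum of the finite branch points of $\varphi$. The last of these fixes the additive constant.

These constructions commute with base change in families of curves. Below, $M\to\cM_2$ is a connected finite \'etale cover by a scheme. It is affine because $M_2$ is affine.

The next lemma is Keel's obstruction to semiampleness in characteristic zero \cite[\S3]{Keel}. We recall the argument.

\begin{lemma}\label{lem:keel}
The sequence \eqref{eq:ext} does not split, and $A_e$ contains no complete curve.
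\end{lemma}

\begin{proof}
Since $H^1(C,K^e)=0$, a splitting lifts to a section of $\pr_1^*K^e(e\Delta)$ without zeros on $\Delta$. This line bundle is then trivial on the first order neighborhood $2\Delta$ of the diagonal. By symmetry, so is $\pr_2^*K^e(e\Delta)$. We get an isomorphism $\pr_1^*K^e\simeq\pr_2^*K^e$ on $2\Delta$, which we can scale to be the identity on $\Delta$. This is a holomorphic connection on $K^e$, which is impossible since $\deg K^e\neq0$.

Suppose that $A_e$ contains a complete curve. Its normalization is a finite cover of $C$, over which \eqref{eq:ext} splits. By the trace map, pullback to a finite cover is injective on $H^1(C,E_{e-1}\otimes K)$. So \eqref{eq:ext} splits over $C$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:ss}
For a general curve $C$ of genus two, the bundles $E_4\otimes K$ and $E_5$ are semistable of degree zero.
\end{lemma}

\begin{proof}
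Both degrees vanish by \eqref{eq:deg}. By \eqref{eq:ext} it is enough to treat $V:=E_4\otimes K$. Semistability is an open condition, so we may take for $C$ the curve $y^2=x^6-1$. There is a non-split sequence
\[
0\to E_3\otimes K^2\to V\to K\to0,\qquad \deg(E_3\otimes K^2)=-2 .
\]
Suppose that $V$ is unstable, and let $L\subseteq V$ be its maximal destabilizing line subbundle. Then $\deg L\geq1$, so the map $L\to K$ is non-zero. It is not an isomorphism, because the sequence does not split. Thus $\deg L=1$ and the map vanishes at a single point $c$. As $L$ is unique, $c$ is fixed by every automorphism of $C$. But the hyperelliptic involution fixes only the six points with $y=0$, and $(x,y)\mapsto(-x,y)$ fixes none of these.
\end{proof}

\subsection*{Affine models}

\begin{proposition}\label{prop:affine}
The model $H_{h,\nu}$ is affine in each of the following cases:
\begin{enumerate}
\item $h\leq1$;
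\item $|\nu|=2$;
\item $h=2$ and $|\nu|=3$;
\item $h=2$ and $\nu=(4)$.
\end{enumerate}
In particular it is affine whenever $b(h,\nu)\leq7$.
\end{proposition}

\begin{proof}
For $h\geq1$ the morphism $H_{h,\nu}\to\cM_{h,\ell}$ is affine. To see this, choose $N$ large. The tangent vectors form a torus bundle, and the conditions on $\varphi$ define a closed subscheme of the vector bundle over it with fibers $H^0(C,\cO(N\sum p_i))$. Recall also that $\cM_{h,k+1}\to\cM_{h,k}$ is affine for $k\geq1$. By Lemma~\ref{lem:finite} we may check affineness after a finite \'etale base change.

(1) For $h=1$ the claim follows since $M_{1,1}$ is affine. For $h=0$ and $\ell=1$ the model is an affine space. For $h=0$ and $\ell\geq2$ we normalize $p_1=\infty$, $p_2=0$ and $v_1$. The remaining points and vectors vary in an affine variety, and the functions $\varphi$ form an affine bundle over it.

(2) A smooth double cover has a reduced branch divisor. So the model is a finite cover of the complement of the discriminant in $\Sym^b\CC$, which is affine.

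(3) The divisor $\sum\nu_ip_i$ has no base points. On a curve of genus two, $|K+q|$ has the base point $q$. So $\sum\nu_ip_i$ contains no canonical divisor. If some $\nu_i\geq2$, then $p_i$ is not a Weierstrass point. The model is then affine over the complement of the Weierstrass divisor in the universal curve. If $\nu=(1,1,1)$, then $p_1$ and $p_2$ have different images under the canonical map. The model is then affine over the complement of a divisor in the fiber square of the universal curve, namely the one that is fiberwise the preimage of the diagonal of $\PP^1\times\PP^1$. Both divisors are relatively ample, so their complements are affine over $M$.

(4) By \eqref{eq:deg} and Lemma~\ref{lem:keel}, on every curve $C$ of genus two there is a non-split sequence
\[
0\to\cO_C\to E_4^\vee\to L\to0,\qquad\deg L=4 .
\]
Let $L'$ be a quotient line bundle of $E_4^\vee$. If $\cO_C\to L'$ vanishes, then $L'\simeq L$. Otherwise $\deg L'\geq0$, and equality would split the sequence. So all non-zero quotient bundles of $E_4^\vee$ have positive degree. In characteristic zero this implies that $E_4^\vee$ is ample \cite[Thm.~2.4]{HarCurves}. Now $A_4$ is the complement of the zero divisor of a section of $\cO(1)$ in the bundle of lines in $E_4$. Over $M$ this divisor is ample on every fiber, and hence relatively ample. The family of the $A_4$ over $M$ is therefore affine, and by \eqref{eq:fiber} so is the model.

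Finally, if $h\geq2$ and $b(h,\nu)\leq7$, then either $h=3$ and $\nu=(2)$, or $h=2$ and $|\nu|+\ell\leq5$. All these cases are in the list.
\end{proof}

\subsection*{The first non-affine model}
By \eqref{eq:fiber}, the model $H_{2,(5)}$ is irreducible.

\begin{proposition}\label{prop:five}
For every $k\geq1$, the $k$-fold product satisfies $\cd\big((H_{2,(5)})^k\big)\geq k$. The algebra $\cO(H_{2,(5)})$ is not finitely generated.
\end{proposition}

\begin{proof}
Let $C$ be as in Lemma~\ref{lem:ss}. Put $E=E_5$, $V=E_4\otimes K$, $A=A_5$ and $F=A\times_CT^\times$. The direct image of $\cO_A$ on $C$ is $\cA=\varinjlim_r\Sym^rE^\vee$, where the transition maps come from the exact sequences
\[
0\to\Sym^{r-1}E^\vee\to\Sym^rE^\vee\to\Sym^rV^\vee\to0 .
\]
Since the characteristic is zero, all three bundles are semistable of degree zero. We have
\[
H^i(F,\cO)=\bigoplus_{m\in\ZZ}H^i(C,\cA\otimes K^m).
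\]
Semistability gives $H^0(C,\Sym^rV^\vee\otimes K^{-1})=0$ for all $r$. Hence the non-zero space $H^1(C,K^{-1})$ injects into $H^1(C,\cA\otimes K^{-1})$. So $H^1(F,\cO)\neq0$, and $H^k(F^k,\cO)\neq0$ by the K\"unneth formula. By \eqref{eq:fiber} there is a finite morphism $F\to H_{2,(5)}$, and the first claim follows.

Next we show that $R:=\cO(F)$ is not finitely generated. Write $R_m=H^0(C,\cA\otimes K^m)$. If the graded algebra $R$ were finitely generated, then $R_0=\cO(A)$ would be finitely generated and $R_2$ would be a finite $R_0$-module. Each bundle $\Sym^rE^\vee\otimes K^2$ is semistable of slope $4$ on a curve of genus two, so it is globally generated. Thus $R_2$ generates $\cA\otimes K^2$, and the morphism
\[
A\longrightarrow C\times\Spec R_0
\]
is finite. In particular the fibers of $A\to\Spec R_0$ are complete.

On the other hand, a non-zero section of a semistable bundle of degree zero vanishes nowhere. So $R_0$ injects into the coordinate ring of any fiber of $A\to C$. These fibers are affine planes, and therefore $\dim R_0\leq2$. Since $\dim A=3$, the non-empty fibers of $A\to\Spec R_0$ have positive dimension. This contradicts Lemma~\ref{lem:keel}.

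Finally, suppose that $\cO(H_{2,(5)})$ is finitely generated. By Lemma~\ref{lem:finite}, so is $\cO(H_{2,(5)}\times_{\cM_2}M)$. Let $\Omega$ be an algebraic closure of the function field of $M$, and let $C$ be the generic curve over $\Omega$. By flat base change and \eqref{eq:fiber}, the $\Omega$-algebra $\cO(F\times\mathbb A^1)$ is finitely generated, and so is its quotient $\cO(F)$. But $\Omega$ is isomorphic to $\CC$ as a field, and Lemma~\ref{lem:ss} applies to the generic curve. This contradicts what we have just proved.
\end{proof}

\section{The proof of the Main theorem}\label{sec:proof}

We still have to show that the model $H_{2,(5)}$ occurs. Let $\mu^+$ and $\mu^-$ be the partitions of $d$ given by the positive and the negative entries of $\mu$. We use two known cases of the Hurwitz existence problem.

\begin{enumerate}
\item[(B)] (Boccara \cite{Boc}) Let $g'\geq1$ and suppose that $m:=2g'-2+n$ satisfies $m<d$. Then there is a connected cover of $\PP^1$ of genus $g'$ and degree $d$, unramified outside three points, over which it has the profiles $\mu^+$, $\mu^-$ and $(m+1,1,\dots,1)$.
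\item[(SX)] (Song and Xu \cite{SX}, see also \cite{GT}) Let $m_1,\dots,m_s$ be positive integers with sum $n-2$, each smaller than $d/\gcd(\mu)$. Then there is a rational function $f$ on $\PP^1$ with divisor of type $\mu$, such that the zeros of $df/f$ have orders $m_1,\dots,m_s$.
\end{enumerate}

\begin{lemma}\label{lem:occur}
Let $g$ and $\mu$ be as in the Main theorem. Suppose that either $k=1$ and $2g+n\geq10$, or $1\leq k\leq g/4$. Then the completion of $H_g(\mu)$ has a point with $k$ pieces of type $(2,(5))$ and all other pieces of type $(0,(2))$.
\end{lemma}

\begin{proof}
We first construct a function $f'$ on a curve of genus $g'=g-2k$, with divisor of type $\mu$, such that $k$ of its ramification points over $\CC^*$ have index five and the others have index two.

Let $k=1$. In both cases of the lemma we have $2g'-2+n\geq4$. If $g'=0$, we apply (SX) to $(4,1,\dots,1)$, which is allowed because $d\geq5\gcd(\mu)$. If $g'\geq1$, we add up entries of $\mu$ of equal sign until four entries remain (for $g'=1$) or two entries remain (for $g'\geq2$). For the shorter tuple, (B) gives a cover of genus one or two, respectively, whose third monodromy permutation is a $5$-cycle. We now undo the additions one at a time. Each time we write the monodromy at $0$ or at $\infty$ as the product of a transposition and a permutation in which one cycle is split into two cycles of the required lengths. This adds a simple branch point and preserves the genus. We then insert pairs of equal transpositions until the genus is $g'$. All these steps preserve transitivity, and the Riemann existence theorem gives $f'$.

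For $2\leq k\leq g/4$ we start from such a cover of genus $g-4k+2\geq2$. Replacing a $5$-cycle $c$ by the two $5$-cycles $c^2$ and $c^{-1}$ raises the genus by two. After $k-1$ such steps we obtain $f'$.

Now let $D$ be the divisor on $\CC^*$ in which the image of each point of index five is counted eight times, and the image of each point of index two once. Its degree is $2g-2+n$. Choose small discs around the points of $D$ as in Section~\ref{sec:hur}. Over these discs, replace the component around each point of index five by the corresponding part of a simple cover in $H_{2,(5)}$, which we rescale and translate so that its branch points lie in the disc. After a small deformation the result is a simple cover in $H_g(\mu)$. It lies in $W_y$ for some $y$ over $D$, and this point has the required pieces.
\end{proof}

\begin{proof}[Proof of the Main theorem]
Let $H=H_g(\mu)$, with completion $Y$. The implication $(1)\Rightarrow(2)$ is clear.

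Assume (3), so that $b=2g-2+n\leq7$. By \eqref{eq:sum}, every piece of every point $y\in Y$ has $b(h,\nu)\leq7$. By Proposition~\ref{prop:affine}, the product $H'$ in Proposition~\ref{prop:product} is affine. Hence $\cd H_y=0$ for all $y$, and $\cd H=0$ by Lemma~\ref{lem:local}. Lemma~\ref{lem:DRH} now gives (1). This step does not use the assumptions on the degree.

Assume that (3) fails, and let $y$ be the point given by Lemma~\ref{lem:occur} for $k=1$. Then $H'$ is the product of $H_{2,(5)}$ and an affine space. By Proposition~\ref{prop:five}, $\cO(H')$ is not finitely generated. By Proposition~\ref{prop:product} and Lemma~\ref{lem:DRH}, neither are $\cO(H)$ and $\cO(\DR_g(\mu))$. This proves $(2)\Rightarrow(3)$.

For the last statement we may assume that $k=\lfloor g/4\rfloor\geq1$. With $y$ as in Lemma~\ref{lem:occur}, the same results give
\[
\cd\DR_g(\mu)=\cd H\geq\cd H_y=\cd H'\geq\cd\big((H_{2,(5)})^k\big)\geq k .\qedhere
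\]
\end{proof}

\section{Diaz's stratification versus affine stratifications}

Diaz \cite{Diaz} filters $M_g$ by the number of distinct zeros and poles that a function of degree at most $g$ must have. The smallest member of his flag is the closed locus $D_2\subseteq M_g$ of curves that carry a function of degree at most $g$ with a single zero and a single pole. It is itself one of the layers.

\begin{proposition}\label{prop:diaz}
For $g\geq5$ we have $\cd D_2\geq\lfloor g/4\rfloor$. In particular $D_2$ is not affine.
\end{proposition}

\begin{proof}
A pair $(p,q)$ of points on $X$ lies in $\DR_g(5,-5)$ exactly when the class of $p-q$ is a non-zero $5$-torsion point. This is a closed condition on the fiber square of the universal curve, so $\DR_g(5,-5)\to M_g$ is proper. Its fibers are finite, because the difference map $X\times X\to\operatorname{Jac}(X)$ has finite fibers away from the diagonal. For $g\geq5$ its image lies in $D_2$. Hence $\cd D_2\geq\cd\DR_g(5,-5)$, and we apply the Main theorem.
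\end{proof}

Together with \cite{AM}, this shows that neither of the two classical stratifications answers Looijenga's question. It says nothing against the existence of other affine stratifications with $g-1$ layers. For $g=5$, for example, $D_2$ is not affine although such a stratification exists \cite{FL}.

\section{Examples}\label{sec:ex}

\begin{example}[One zero and one pole]
Let $d\geq5$. The locus $\DR_g(d,-d)$ has dimension $2g-1$. It is affine for $g=2$ and $g=3$. For every $g\geq4$ its ring of regular functions is not finitely generated. In genus four this is caused by the points of the completion at which all eight branch points collide and a subsurface of genus two is contracted.
\end{example}

\begin{example}[Degree two]
If $d=2$, then every piece has $|\nu|=2$. By Propositions~\ref{prop:product} and~\ref{prop:affine}, together with Lemmas~\ref{lem:local} and~\ref{lem:DRH}, the locus $\DR_g(\mu)$ is affine in every genus. So the Main theorem needs some lower bound on the degree.
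\end{example}

\begin{example}[Genus two]
Let $g=2$ and $r=\gcd(\mu)$. If $d\geq5r$, then $\DR_2(\mu)$ is affine exactly when $n\leq5$. For $n\geq6$ its cohomological dimension equals one, since it is affine over the universal curve of the affine space $M_2$.

Now suppose that $d\leq3r$. We claim that $\DR_2(\mu)$ is affine. The monodromy of $f^{1/r}$ is trivial around the marked points, so it defines a character of $H_1(X,\ZZ)$. This character is trivial on every piece, because a piece lies over a disc in $\CC^*$. If some piece has genus two, its homology generates $H_1(X,\ZZ)$. Then $f=u^r$ for a function $u$ of degree $d/r\leq3$, and the piece has $|\nu|\leq3$. So all local models that occur are affine by Proposition~\ref{prop:affine}, and the claim follows as in the previous example.

For instance, $\DR_2(2,2,2,-2,-2,-2)$ is affine, although it has degree six and dimension seven. The additional hypothesis in genus two therefore cannot be dropped.
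\end{example}

\begin{thebibliography}{99}

\bibitem{Arb} E.~Arbarello, \emph{Weierstrass points and moduli of curves}, Compositio Math. \textbf{29} (1974), 325--342.

\bibitem{AM} E.~Arbarello and G.~Mondello, \emph{Two remarks on the Weierstrass flag}, arXiv:1204.6669.

\bibitem{Boc} G.~Boccara, \emph{Cycles comme produit de deux permutations de classes donn\'ees}, Discrete Math. \textbf{38} (1982), 129--142.

\bibitem{CY} D.~Chen and F.~Yu, \emph{An algebro-geometric perspective on the topology of moduli spaces of differentials}, arXiv:2601.13127.

\bibitem{Diaz} S.~Diaz, \emph{A bound on the dimensions of complete subvarieties of $\mathcal M_g$}, Duke Math. J. \textbf{51} (1984), 405--408.

\bibitem{ELSV} T.~Ekedahl, S.~Lando, M.~Shapiro and A.~Vainshtein, \emph{Hurwitz numbers and intersections on moduli spaces of curves}, Invent. Math. \textbf{146} (2001), 297--327.

\bibitem{FL} C.~Fontanari and E.~Looijenga, \emph{A perfect stratification of $M_g$ for $g$ at most $5$}, arXiv:0708.3424.

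\bibitem{GT} Q.~Gendron and G.~Tahar, \emph{Diff\'erentielles ab\'eliennes \`a singularit\'es prescrites}, J. \'Ec. polytech. Math. \textbf{8} (2021), 1397--1428.

\bibitem{HarAmple} R.~Hartshorne, \emph{Ample subvarieties of algebraic varieties}, Lecture Notes in Math. 156, Springer, 1970.

\bibitem{HarCurves} R.~Hartshorne, \emph{Ample vector bundles on curves}, Nagoya Math. J. \textbf{43} (1971), 73--89.

\bibitem{Keel} S.~Keel, \emph{Basepoint freeness for nef and big line bundles in positive characteristic}, Ann. of Math. \textbf{149} (1999), 253--286.

\bibitem{Loo} E.~Looijenga, \emph{On the tautological ring of $\mathcal M_g$}, Invent. Math. \textbf{121} (1995), 411--419.

\bibitem{Mon} G.~Mondello, \emph{On the cohomological dimension of the moduli space of Riemann surfaces}, Duke Math. J. \textbf{166} (2017), arXiv:1405.2608.

\bibitem{Rees} D.~Rees, \emph{On a problem of Zariski}, Illinois J. Math. \textbf{2} (1958), 145--149.

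\bibitem{RV} M.~Roth and R.~Vakil, \emph{The affine stratification number and the moduli space of curves}, arXiv:math/0406384.

\bibitem{SX} J.~Song and B.~Xu, \emph{On rational functions with more than three branch points}, Algebra Colloq. \textbf{27} (2020), 231--246.

\end{thebibliography}

\end{document}
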